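\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cV}{{\cal V}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Multi-field K\"ahler moduli inflation and ACT DR6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"ahler moduli inflation on Swiss-cheese Calabi-Yau spaces is studied with any number of blow-up moduli and their axions rolling at once. With one real inflaton the model gives $n_s=1-2/N$ and $\alpha_s=-\frac12(1-n_s)^2$. We show that the second relation is the edge of the allowed region. At leading order in slow roll and in the inverse volume, $\alpha_s>-\frac12(1-n_s)^2$ for every point of the plateau and every later history, and the constant $\frac12$ is optimal. We then obtain the power spectrum in closed form, with the axions and the isocurvature transfer included, when the moduli leave the plateau at well separated times. If the axions sit at their minima, the Calabi-Yau data and the number of moduli drop out at large $\ln\cV$, and $n_s=1-2N/(N^2+\sigma^2)$, where $\sigma$ is the spread of the times left to the moduli. This gives the relation $\alpha_s=(1-n_s)/N-(1-n_s)^2$. One complex modulus cannot exceed $n_s=1-2/N$, while two are enough to reach the ACT value $n_s=0.974$ with $N=45$--$55$. A displaced axion can also give a positive running of a few times $10^{-3}$. For plateaus generated by string loops the bound becomes $\alpha_s\ge-\frac45(1-n_s)^2$.
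\end{abstract}

\section{Introduction}

The spectrum of the primordial perturbations is now measured well enough to separate inflationary models which looked alike at the time of WMAP. A combination of Planck, ACT DR6, lensing and DESI data gives $n_s=0.9743\pm0.0034$, and $\alpha_s=0.0062\pm0.0052$ when a running is allowed \cite{act}. These values depend on the data set and on the cosmological model \cite{cheslog}. They are nevertheless a real test for models derived from string theory, where the potential cannot be adjusted freely.

In type IIB string theory, fluxes fix the dilaton and the complex structure \cite{gkp}. Non-perturbative effects and $\alpha'$ corrections can then fix the K\"ahler moduli at exponentially large volume \cite{lvs}. Conlon and Quevedo \cite{cq} noticed that a blow-up modulus displaced from this vacuum has a very flat potential, with $n_s\simeq1-2/N$ for $N$ e-folds. Lee and Nam \cite{ln} examined Swiss-cheese spaces with up to four K\"ahler moduli and let one real modulus roll. They found the same potential in each case, and the relation
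\begin{equation}
\alpha_s=-\tfrac12(1-n_s)^2 ,\label{LN}
\end{equation}
which is too small for the running then suggested by WMAP7. Today the difficulty is the tilt. The ACT value needs $N\simeq78$, whereas the post-inflationary history of the model points to $N\simeq45$ \cite{cdmq}.

A Swiss-cheese space usually has several holes, and each comes with an axion. The motion of one modulus with its axion, called roulette inflation, was studied numerically in Refs.~\cite{roulette,vc}. Numerical studies with several dynamical K\"ahler moduli \cite{yangma,revisited,br,km} supported the view that $n_s\simeq0.96$ is a robust prediction. In particular, Ref.~\cite{km} found two successive stages of inflation and took the pivot scale to exit in the second. A larger tilt is obtained in loop blow-up inflation \cite{loop}, which replaces the instanton plateau by a power law. That work treats one field and leaves the multi-field problem open.

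Outside string theory, the additive form of the number of e-folds for a sum of potentials goes back to Ref.~\cite{star}. The closest analytic work is Ref.~\cite{mmt}, which treats two real $\alpha$-attractor fields by the $\delta N$ method. The special case of our spectrum with two identical moduli and no axions follows from the number of e-folds given there, and we do not claim it as new. It is also known that vacuum energy which disappears at a later time can raise the tilt of a plateau model \cite{kl}.

Here we treat the multi-dimensional problem with any number of complex moduli. To our knowledge three results are new. The first is the bound (\ref{bound}) on the running, which turns Eq.~(\ref{LN}) into a sharp inequality for the whole class. The second is the closed form (\ref{spectrum}) of the spectrum, which includes an analytic solution of roulette inflation. The third is the cancellation of the Calabi-Yau data in this spectrum, which leads to the relation (\ref{relation}).

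The plan is the following. Section 2 recalls the large volume potential and lists the approximations. In section 3 we derive the bound and the spectrum. In section 4 we apply them to spaces with three, four and more K\"ahler moduli, and compare with published numerical results and with the data. Section 5 deals with other plateaus, including the one due to string loops. We close with a discussion.

\section{A short review of the large volume potential}

We set $M_p=1$ and take
\begin{equation}
\cV=\alpha\Big(\tau_b^{3/2}-\sum_I\lambda_I\tau_I^{3/2}\Big),\quad
K=-2\ln\Big(\cV+\frac\xi2\Big),\quad
W=W_0+\sum_IA_Ie^{-a_IT_I},
\end{equation}
with $\tau_I={\rm Re}\,T_I$. Constant prefactors are absorbed in $W_0$ and $A_I$. Let $u_I=a_I\tau_I$, let $\theta_I$ be the angle $a_I{\rm Im}\,T_I$ measured from its minimum, and let $\ell_I=\alpha\lambda_Ia_I^{-3/2}$. At fixed volume and to leading order in $1/\cV$, the metric and the potential are sums over the blow-up moduli \cite{cq,roulette}:
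\begin{align}
{\cal L}_{kin}&=\frac12\sum_IG_I\big[(\partial u_I)^2+(\partial\theta_I)^2\big],\qquad
G_I=\frac{3\ell_I}{4\cV\sqrt{u_I}},\label{metric}\\
V&=\frac{3\xi W_0^2}{4\cV^3}+V_{up}+\sum_I\left[\frac{8A_I^2\sqrt{u_I}}{3\ell_I\cV}e^{-2u_I}-\frac{4A_IW_0}{\cV^2}u_Ie^{-u_I}\cos\theta_I\right].\label{pot}
\end{align}
The uplift $V_{up}\propto\cV^{-2}$ makes the vacuum energy vanish. For large $u_I$ the $I$-th bracket has its minimum at $\theta_I=0$ and $u_I=m_I$, with depth $V_I$, where
\begin{equation}
e^{m_I}\simeq\frac{4A_I\cV}{3\ell_IW_0\sqrt{m_I}},\qquad
V_I\simeq\frac{3\ell_IW_0^2\,m_I^{3/2}}{2\cV^3}.\label{depth}
\end{equation}

Now displace $n$ of the moduli, labelled by $i$, while the others hold the volume in place. Slow roll occurs at $u_i\simeq2\ln\cV$. There the first term of the bracket is smaller than the second by a factor of order $1/\cV$, so that
\begin{equation}
V=E+\sum_{i=1}^nU_i,\qquad E=\sum_{i=1}^nV_i,\qquad
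U_i=-\frac{4A_iW_0}{\cV^2}u_ie^{-u_i}\cos\theta_i .\label{plateau}
\end{equation}
On this plateau $\epsilon\sim G_i\eta^2$ is suppressed by $1/\cV$. Hence $3H^2=E$ is constant.

The displacement also shifts the volume. Put every cycle at its minimum and let $\ell_{tot}=\sum_I\ell_I$. The second derivative of Eq.~(\ref{pot}) with respect to $\ln\cV$ in the Minkowski vacuum is then $\frac94\ell_{tot}W_0^2(\ln\cV)^{1/2}\cV^{-3}$, at leading order in $\ln\cV$. The plateau energy exerts a force $3E$. Therefore $\ln\cV$ moves by
\begin{equation}
\delta\simeq2\ln\cV\,\frac{\sum_i\ell_i}{\ell_{tot}} .
\end{equation}
We take $\delta\ll1$, which is the stability condition of Ref.~\cite{cq} applied to all the rolling moduli together. It requires $h^{1,1}\ge n+2$.

Finally, the plateau (\ref{plateau}) survives only if the coefficient of the string loop correction is below about $10^{-6}$ \cite{loop}. We assume this in sections 3 and 4, as one must in the single-field model. The opposite regime is considered in section 5.

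\section{The multi-field K\"ahler moduli inflation}

Let $\cN(\phi)$ be the number of e-folds from a point $\phi^a$ of the plateau to a late surface of uniform density, after which the perturbations are adiabatic. At leading order in slow roll the $\delta N$ formula \cite{star,ss} gives
\begin{equation}
\cP_\zeta(k)=\Big(\frac H{2\pi}\Big)^2|\nabla\cN|^2 ,\label{dN}
\end{equation}
evaluated at horizon exit. This includes all later conversion of isocurvature into curvature. We write $L=\ln(k/k_*)$, where $k_*$ is the pivot scale. We suppose that all $n$ moduli roll slowly while the observed scales exit.

\subsection{A lower bound on the running}

In this subsection a prime is the covariant derivative with respect to $L$ along the trajectory, so that $\phi^{a\prime}=-\nabla^aV/V$. Since $\cN'=-1$ on every trajectory, we have $\nabla V\cdot\nabla\cN=V$. Taking the gradient of this identity gives
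\begin{equation}
(\nabla\cN)'=M\,\nabla\cN,\qquad M_{ab}=\frac{\nabla_a\nabla_bV}{V},
\end{equation}
where a term $\nabla V/V$ of relative order $\epsilon/\eta$ has been dropped. Let $e$ be the unit vector along $\nabla\cN$. Differentiating Eq.~(\ref{dN}) twice, we recover the usual multi-field expressions \cite{ss,lr},
\begin{equation}
n_s-1=2\,e\cdot Me,\qquad
\alpha_s=4|Me|^2-4(e\cdot Me)^2+2\,e\cdot M'e .
\end{equation}
For any number $q$ they can be combined as
\begin{equation}
\alpha_s+\frac q2(1-n_s)^2=(4-2q)\Big[|Me|^2-(e\cdot Me)^2\Big]+2\,e\cdot(qM^2+M')e .\label{identity}
\end{equation}
The square bracket is non-negative by the Cauchy-Schwarz inequality. Everything which happens after horizon exit enters only through $e$. It is thus enough to show that the local matrix $Q=M^2+M'$ is positive.

Both $M$ and $Q$ consist of $2\times2$ blocks, one for each modulus. We take one block and drop its label. Define
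\begin{equation}
\kappa=\frac{16AW_0}{3\ell\cV},\qquad\rho=\frac\kappa E\sqrt u\,e^{-u},\qquad C=\cos\theta,\qquad S=\sin\theta .
\end{equation}
From Eqs.~(\ref{metric}) and (\ref{plateau}), the slow roll equations are
\begin{equation}
u'=-\rho(u-1)C,\qquad\theta'=-\rho uS .\label{flow}
\end{equation}
They imply $\rho'=\rho^2Cd$, with $d=u-\frac32+\frac1{2u}$.

Write the metric as $d\varphi^2+R^2d\theta^2$ with $R=\sqrt G\propto u^{-1/4}$. In the orthonormal frame, the entries $11$, $22$ and $12$ of the Hessian are $U_{\varphi\varphi}$, $U_{\theta\theta}/R^2+R_\varphi U_\varphi/R$ and $\partial_\varphi(U_\theta/R)$. This gives
\begin{equation}
M=\rho\begin{pmatrix}-h_1C&-h_3S\\-h_3S&h_2C\end{pmatrix},\qquad
\begin{aligned}
h_1&=u-\tfrac94+\tfrac1{4u},\\
h_2&=h_1+2,\\
h_3&=u-\tfrac54 .
\end{aligned}
\end{equation}
The frame rotates at the rate $R_\varphi\theta'=\rho S/4$. So $M'$ is the derivative of the entries plus $\frac14\rho S\,[J,M]$, where $J_{21}=-J_{12}=1$ and $J_{11}=J_{22}=0$. With $j=(u-1)(1-\frac1{4u^2})$ we find
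\begin{align}
M'_{11}&=\rho^2\big[(j-h_1d)C^2+(\tfrac12h_3-uh_1)S^2\big],\nonumber\\
M'_{22}&=\rho^2\big[(h_2d-j)C^2+(uh_2-\tfrac12h_3)S^2\big],\\
M'_{12}&=\rho^2\big[h_3(u-d)+u-1-\tfrac14(h_1+h_2)\big]SC .\nonumber
\end{align}
When $M^2$ is added, the terms of order $u^2$ cancel in the first entry:
\begin{align}
\frac{Q_{11}}{\rho^2}&=\frac u4+\Big(\frac7{16}+\frac1{8u}+\frac3{16u^2}\Big)C^2+\frac{11}{16}S^2,\nonumber\\
\frac{Q_{22}}{\rho^2}&=2u^2-\frac{13u}4+\Big(\frac{43}{16}-\frac3{8u}-\frac1{16u^2}\Big)C^2+\frac{39}{16}S^2,\\
\frac{Q_{12}}{\rho^2}&=\frac{2-u}{4u}\,SC .\nonumber
\end{align}
For $u\ge2$ and any $\theta$ we have $Q_{11}>\rho^2/2$, $Q_{22}>3\rho^2$ and $|Q_{12}|\le\rho^2/8$. Hence $Q$ is positive definite, and Eq.~(\ref{identity}) with $q=1$ gives our first result:
\begin{equation}
\boxed{\ \alpha_s>-\tfrac12(1-n_s)^2 .\ }\label{bound}
\end{equation}

This holds at leading order in slow roll and in $1/\cV$, with no expansion in $1/\ln\cV$. It holds for any number of moduli, any axion angles and any function $\cN$. In particular, it does not depend on how the moduli later leave the plateau, or on reheating. For one modulus at $\theta=0$ the same formulae give
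\begin{equation}
\alpha_s=-\tfrac12(1-n_s)^2\Big[1-\frac1{4u}+O(u^{-2})\Big].
\end{equation}
The constant $\frac12$ is therefore optimal, and the relation (\ref{LN}) is the boundary of the allowed region.

\subsection{The trajectories}

To find the tilt itself we need $\cN$. From here on we work at leading order in $1/u$, and keep each $\theta_i$ away from $\pm\pi$.

The Hubble rate changes abruptly whenever a modulus falls off the plateau, so we use a time variable which remains useful at such moments. A canonical field under a force $F$ has the velocity $\dot\phi=a^{-3}\int^ta^3F\,dt$ in any background. If $F$ varies little in a Hubble time, this is $\dot\phi=hF$ with $h=a^{-3}\int^ta^3dt$. We define a clock $s$ by $ds=h\,dt$. In a de Sitter stage $h=1/3H$, and $d\ln a=3H^2ds$.

In this clock each modulus on the plateau obeys $d\phi/ds=-\nabla U_i$, whatever the others do. These are Eqs.~(\ref{flow}) multiplied by $E$. They have the first integral
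\begin{equation}
I=\frac{e^{-u}\sin\theta}{u-1},\qquad\text{so that}\qquad
\frac{d\theta}{ds}=-\kappa I\,u^{3/2}(u-1).
\end{equation}
The powers of $u$ change only by a fraction $O(1/u)$ over the relevant range. Thus the axion decreases linearly in $s$, and it approaches zero as $u$ runs down to the edge of the plateau. The time left to the $i$-th modulus is
\begin{equation}
s_i=\frac{e^{u_i}}{\kappa_iu_i^{3/2}}\,\frac{\theta_i}{\sin\theta_i}.\label{clock}
\end{equation}
One can check directly that $\nabla U_i\cdot\nabla s_i=1+O(1/u_i)$. Since $\partial_us_i=s_i$ and $\partial_\theta s_i=s_i(1/\theta_i-\cot\theta_i)$, we get
\begin{equation}
|\nabla s_i|^2=\frac{s_i^2}{G_i}\,\frac{g(\theta_i)}{\theta_i^2},\qquad
g(\theta)=\theta^2+(1-\theta\cot\theta)^2 .\label{grad}
\end{equation}
Now $g=1-\frac d{d\theta}(\theta^2\cot\theta)$, and $\theta\cot\theta=1-2\sum_{p\ge1}\zeta(2p)(\theta/\pi)^{2p}$. So for $|\theta|<\pi$
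\begin{equation}
g(\theta)=2\sum_{p\ge1}(2p+1)\zeta(2p)\Big(\frac\theta\pi\Big)^{2p}=\theta^2+\frac{\theta^4}9+\cdots,\label{series}
\end{equation}
and every coefficient is positive.

\subsection{The number of e-folds}

Order the moduli so that $s_1<\dots<s_n$, and put $s_0=0$. In the $j$-th stage the vacuum energy is $E_j=\sum_{i\ge j}V_i$, and the stage lasts $\Delta_j=E_j(s_j-s_{j-1})$ e-folds. We assume that $\Delta=\min_j\Delta_j$ is large. The stages add up to
\begin{equation}
N=\sum_{j=1}^n\Delta_j=\sum_{i=1}^nV_is_i .\label{N}
\end{equation}
There are two corrections to $\cN=N$.

The first comes from the falls, where slow roll fails and the energy $V_j$ turns into oscillations and quanta \cite{preheat}. Before the $j$-th fall each Hubble patch is de Sitter space. The remaining moduli act on the geometry only through the constant $E_{j+1}$. The falling modulus arrives on its attractor, with an angle already reduced to $O(1/\Delta)$, and the outcome is even in this angle. We assume that this dependence is smooth, as is usual in the $\delta N$ method. All patches then undergo the same fall, up to a translation in time. Once the released energy has redshifted away, the fall has added a constant to $\cN$. The same is true of the last fall and of reheating. Constants do not contribute to $\nabla\cN$.

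The second comes from inertia on the plateau. Let $y$ be $E_j$ times the remaining clock time of a modulus with $\theta=0$, so that $y\propto e^u$. In e-fold time the equation of motion is $u''+3u'=-3/y$. One iteration gives $y'=-1+1/(3y)$. Integrating this delay over the stages adds to $\cN$ the amount
\begin{equation}
\frac13\sum_i\sum_{j\le i}\frac{V_i}{E_j}\ln\frac{s_i-s_{j-1}}{s_i-s_j},
\end{equation}
where for $j=i$ the denominator is replaced by a constant of order $1/E_i$. Its derivative with respect to $s_l$ is
\begin{equation}
\frac{V_l}3\left[\frac1{E_1s_l}+\sum_{j<l}\frac{E_{j+1}^{-1}-E_j^{-1}}{s_l-s_j}\right]
-\frac{V_l}{3E_lE_{l+1}}\sum_{i>l}\frac{V_i}{s_i-s_l}.
\end{equation}
Bounding each difference of clock times by the smallest one, we see that the first term is at most $V_l/3\Delta_l$. The second is at most $V_l/3\Delta_{l+1}$ in size. The two have opposite signs, so the relative correction to $\partial\cN/\partial s_l=V_l$ is at most $1/3\Delta$, uniformly in $n$. With a displaced axion the same iteration gives $y'=-1+\theta^2/(3y\sin^2\theta)$, and the correction is again $O(1/\Delta)$.

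We conclude that $\nabla\cN=\sum_iV_i\nabla s_i$, up to relative errors of order $1/\Delta$, $1/u$ and $\delta$. The true number of e-folds differs from $N$ by the constants and logarithms above, as it does for a single field.

\subsection{The power spectrum}

At the pivot scale, define
\begin{equation}
f_i=\frac{V_i}E,\qquad x_i=Es_i,\qquad\mu_i^2=\frac{V_i}{G_i}.
\end{equation}
The $f_i$ add up to one, and we write $\av{\cdot}$ for the average with these weights. The number $x_i$ is the time left to the $i$-th modulus in units of the initial Hubble time, and Eq.~(\ref{N}) says that $N=\av x$. For another scale in the first stage, $x_i$ becomes $x_i-L$ and $\theta_i$ becomes $\theta_i(1-L/x_i)$. Equations (\ref{dN}) and (\ref{grad}) then give our second result:
\begin{equation}
\boxed{\ \cP_\zeta(k)=\frac1{12\pi^2}\sum_{i=1}^nf_i\,\mu_i^2\,\frac{x_i^2}{\theta_i^2}\;g\Big(\theta_i\Big(1-\frac L{x_i}\Big)\Big).\ }\label{spectrum}
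\end{equation}
By Eq.~(\ref{series}), this is a sum of powers $(x_i-L)^{2p}$ with positive coefficients. It follows that $n_s<1$. Each power satisfies $\cP\cP''\ge\frac12\cP'^2$, and so does the sum by the Cauchy-Schwarz inequality. This is a second derivation of the bound (\ref{bound}) at large $u$.

The large volume potential now produces a cancellation. The height $V_i$ and the metric $G_i$ are both proportional to $\ell_i$, so that
\begin{equation}
\mu_i^2=\frac{2W_0^2}{\cV^2}\,m_i^{3/2}u_i^{1/2}.
\end{equation}
Since $m_i\simeq\ln\cV$ and $u_i\simeq2\ln\cV$, all the $\mu_i$ have a common value $\mu$ at large $\ln\cV$. The intersection numbers, the ranks of the gauge groups and the $A_i$ enter $\mu_i$ only through logarithms. For $\theta_i=0$, Eqs.~(\ref{depth}) and (\ref{clock}) give the leading difference as
\begin{equation}
\ln\frac{\mu_i^2}{\mu_j^2}\simeq\Big(\frac3{2m}+\frac1{2u}\Big)\ln\frac{A_i\ell_j}{A_j\ell_i}+\frac1{2u}\ln\frac{x_i}{x_j}.\label{mudiff}
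\end{equation}
For the typical values $m\simeq16$ and $u\simeq40$, the two coefficients are $0.1$ and $0.01$.

Suppose that the axions sit at their minima, and let $\sigma^2=\av{x^2}-N^2$. Then the whole sum collapses:
\begin{equation}
\cP_\zeta=\frac{\mu^2}{12\pi^2}\big[(N-L)^2+\sigma^2\big],\label{quad}
\end{equation}
\begin{equation}
n_s=1-\frac{2N}{N^2+\sigma^2},\qquad\alpha_s=\frac{2(\sigma^2-N^2)}{(N^2+\sigma^2)^2}.\label{ns}
\end{equation}
Any number of moduli on any Swiss-cheese space thus adds just one parameter to the single-field spectrum. Eliminating it, we arrive at our third result:
\begin{equation}
\boxed{\ \alpha_s=\frac{1-n_s}N-(1-n_s)^2 .\ }\label{relation}
\end{equation}
For $\sigma=0$ this reduces to Eq.~(\ref{LN}). Because Eq.~(\ref{quad}) is quadratic in $L$, the running of the running is also fixed:
\begin{equation}
\frac{d\alpha_s}{d\ln k}=3\alpha_s(1-n_s)+(1-n_s)^3 .
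\end{equation}

If the differences (\ref{mudiff}) are kept, these formulae hold with the mean and variance of $x$ taken with weights proportional to $f_i\mu_i^2$. The mean then differs from $N$ by at most $\sigma$ times the fractional spread of the $\mu_i^2$.

The other observables remain small. The tensor-to-scalar ratio is $r=8\sum_iG_i/\av{x^2}$, which is suppressed by $1/\cV$. In canonical fields $\cN_i=V_is_i/\sqrt{G_i}$ and $\cN_{ii}=V_is_i/G_i$. The formula $\frac65f_{NL}=\cN_a\cN_b\cN_{ab}/|\nabla\cN|^4$ of Ref.~\cite{lrod} then gives $f_{NL}=\frac56\av{x^3}/\av{x^2}^2$, which is about $0.02$ in the examples below with $\theta_i=0$.

\section{Examples of the Swiss-cheese model}

\subsection{Three K\"ahler moduli: roulette inflation}

With $h^{1,1}=3$ only one modulus can roll, and $x_1=N$. Equations (\ref{spectrum}) and (\ref{series}) give
\begin{equation}
1-n_s=\frac{\theta}{N}\,\frac{d\ln g}{d\theta}\ \ge\ \frac2N .\label{roul}
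\end{equation}
Thus the axion can only make the spectrum redder. For $N\le61$ we have $n_s\le0.967$ at leading order, whatever the initial angle. The adiabatic mode alone would give a power proportional to $1/|\nabla U|^2$. The fraction of the final power which is due to isocurvature is therefore
\begin{equation}
p_{iso}=1-\frac{\sin^2\theta}{g(\theta)} .\label{piso}
\end{equation}

These formulae can be tested against the numerical integrations published by Vincent and Cline \cite{vc}. Their table 3 lists the initial angle $\theta_{in}$, the total number of e-folds $N_{tot}$, and the results for $N=55$. Since the angle decreases linearly, we evaluate Eqs.~(\ref{roul}) and (\ref{piso}) at $\theta=55\,\theta_{in}/N_{tot}$, with no free parameter. We list all their runs except E, F and G, which start at much smaller $\tau$, off the slow roll plateau. The angles are converted to our convention.

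\begin{center}
\begin{tabular}{c|ccc|cc|cc}
run&$\theta_{in}$&$N_{tot}$&$\theta$&$n_s$, Eq.~(\ref{roul})&$n_s$ \cite{vc}&$p_{iso}$, Eq.~(\ref{piso})&$p_{iso}$ \cite{vc}\\\hline
A&0&86&0&0.964&0.965&0&0\\
set 4&$7\pi/8$&94&1.61&0.947&0.946&0.73&0.73\\
C&$3\pi/4$&72&1.80&0.940&0.940&0.82&0.81\\
D&$7\pi/8$&77&1.96&0.931&0.920&0.88&0.91\\
set 2&$31\pi/32$&77&2.17&0.914&0.909&0.94&0.93\\
set 4&$31\pi/32$&73&2.29&0.900&0.891&0.96&0.93\\
set 3&$31\pi/32$&69&2.43&0.877&0.849&0.98&0.97\\
B&$\pi/2$&62&1.39&0.953&0.976&0.61&0.70
\end{tabular}
\end{center}

The first six runs agree to about $0.01$ or better in $n_s$, and to $0.03$ in $p_{iso}$. The two shortest runs agree less well, and the value quoted for run B is above our limit (\ref{roul}). That run is released from rest only seven e-folds before horizon exit, and the tilts of Ref.~\cite{vc} are read from a cubic fit. This may be the cause, but we have not established it.

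\subsection{Four K\"ahler moduli}

With $h^{1,1}=4$ two moduli can roll. For $\theta_i=0$ we have
\begin{equation}
\sigma^2=\frac{f_1}{f_2}(N-x_1)^2,\qquad\Delta_1=x_1,\qquad\Delta_2=N-x_1 .
\end{equation}
Setting $n_s=0.9743$ in Eq.~(\ref{ns}), we find the following solutions.

\begin{center}
\begin{tabular}{cc|cccc}
$N$&$f_1$&$\sigma$&$\Delta_1$&$\Delta_2$&$\alpha_s$\\\hline
50&1/2&37.3&12.7&37.3&$-1.5\times10^{-4}$\\
45&4/5&38.4&25.8&19.2&$-0.9\times10^{-4}$\\
50&4/5&37.3&31.4&18.6&$-1.5\times10^{-4}$\\
55&4/5&35.4&37.3&17.7&$-1.9\times10^{-4}$
\end{tabular}
\end{center}

In each case $1/3\Delta<0.03$, and the first fall occurs well after the CMB scales have left the horizon. Together with Eq.~(\ref{roul}), this shows that two rolling moduli are necessary and sufficient for the ACT tilt at these values of $N$. For $N=50$ the amplitude $\cP_\zeta=2.1\times10^{-9}$ gives $\mu\simeq8\times10^{-6}$, or $\cV/W_0\simeq4\times10^6$. This is close to the volume found for one field in Ref.~\cite{ln}.

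A displaced axion can make the running positive and much larger. Take $f_1=4/5$, $x_1=20$, $\theta_1=2\pi/3$, $x_2=195$ and $\theta_2=0$, so that $N=55$ and $\Delta=20$. At $\theta=2\pi/3$ we have $g=9.267$, $g_\theta=19.08$ and $g_{\theta\theta}=50.74$. Up to a common factor, Eq.~(\ref{spectrum}) gives
\begin{equation}
\cP=\av{x^2g/\theta^2}=8281,\quad-\cP'=\av{x\,g_\theta/\theta}=223.7,\quad\cP''=\av{g_{\theta\theta}}=40.99 .
\end{equation}
Hence $n_s=0.973$ and $\alpha_s=+0.004$, each within one standard deviation of the value quoted in the introduction. This is an illustration and not a fit. The slow roll parameter of the first modulus is about $0.1$, and the higher runnings are not negligible.

\subsection{More than four K\"ahler moduli}

For $\theta_i=0$, additional moduli change only the range of $\sigma$. From $N^2\le\av{x^2}\le x_nN$ and $f_nx_n\le N$ we obtain
\begin{equation}
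\frac{2f_n}N\le1-n_s\le\frac2N .
\end{equation}
The lower end is approached when the last stage takes up almost all of $N$, and the upper end when the $x_i$ are nearly equal. For $n$ identical moduli the lower end is $2/(nN)$. By Eq.~(\ref{relation}), the running is positive when $n_s>1-1/N$, but it never exceeds $1/(4N^2)$. A running of order $10^{-3}$ would therefore point to a displaced axion.

The bound (\ref{bound}) applies to all these cases. For $0.949\le n_s\le1$ it gives $\alpha_s\gtrsim-1.3\times10^{-3}$. So no number of slowly rolling moduli or axions reaches the central value $\alpha_s=-0.022$ considered in Ref.~\cite{ln}. For $n_s=0.9743$ the bound is $\alpha_s\gtrsim-3.3\times10^{-4}$.

\section{Inflation with generic potentials}

Consider canonical real fields with $V=E+\sum_iU_i(\phi_i)$ and $\epsilon\ll|\eta|$. Now primes on $U_i$ denote field derivatives. The matrix $M$ is diagonal with entries $U_i''/E$, and $M'$ has entries $-U_i'U_i'''/E^2$. For $q\le2$, Eq.~(\ref{identity}) gives
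\begin{equation}
U_i'U_i'''\le q\,U_i''^2\ \text{ for all }i\quad\Longrightarrow\quad\alpha_s\ge-\frac q2(1-n_s)^2 .\label{general}
\end{equation}

\subsection{Case I: exponential plateaus}

For the toy potential $U\propto-\phi e^{-\phi}$ of Ref.~\cite{ln}, the ratio $U'U'''/U''^2$ is $(\phi-1)(\phi-3)/(\phi-2)^2<1$. For $U_i\propto-e^{-k_i\phi_i}$ it equals one. So any sum of such plateaus obeys $\alpha_s\ge-\frac12(1-n_s)^2$.

The relation (\ref{relation}) is more special. For pure exponentials the derivation of section 3 goes through with $\mu_i^2=V_ik_i^2$, and in a general model these numbers are unrelated to one another. It is the large volume potential which makes them equal.

\subsection{Case II: the plateau from string loops}

When string loops dominate, $U_i=-b_i\phi_i^{-2/3}$ with $b_i>0$ \cite{loop}. As in that reference, we neglect the contribution of the axions of these cycles to $\zeta$. Here $U'U'''/U''^2=8/5$, and Eq.~(\ref{general}) gives
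\begin{equation}
\alpha_s\ge-\tfrac45(1-n_s)^2 .\label{loopbound}
\end{equation}
The single-field values $1-n_s=5/(4N)$ and $\alpha_s=-5/(4N^2)$ saturate this bound. A block with $Q>0$ also has $\frac85M^2+M'>0$. Hence Eq.~(\ref{loopbound}) remains true when some cycles are on the loop plateau and others, with their axions, are on the instanton plateau.

The time left to a loop modulus is $s_i=9\phi_i^{8/3}/(16b_i)$, and $|\nabla s_i|^2=1/U_i'^2\propto b_i^{-3/4}s_i^{5/4}$. With Eq.~(\ref{N}) this gives
\begin{equation}
\cP_\zeta\propto\sum_if_i^2\,b_i^{-3/4}\,(x_i-L)^{5/4}.
\end{equation}
For identical cycles, Chebyshev's inequality $\av{x^{5/4}}\ge\av x\av{x^{1/4}}$ then yields
\begin{equation}
1-n_s=\frac54\,\frac{\av{x^{1/4}}}{\av{x^{5/4}}}\le\frac5{4N}.
\end{equation}
Additional identical moduli raise the tilt in this regime too. Since one loop modulus already gives $n_s=0.975$ at $N=50$, the data leave little room for them.

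\section{Conclusion and discussion}

We have studied K\"ahler moduli inflation without reducing it to one field. The relation $\alpha_s=-\frac12(1-n_s)^2$ of the single-field model turned out to be a sharp lower bound, for any number of blow-up moduli and axions and for any later history. The value $n_s=1-2/N$ is also a boundary. It is an upper limit for one complex modulus, and a lower limit for many moduli with their axions at the minimum. In the latter case the spectrum has one extra parameter and obeys Eq.~(\ref{relation}) on every Swiss-cheese space. Two rolling moduli bring the original instanton potential into agreement with the ACT tilt.

The results have the following limits. The bound needs only slow roll on the plateau (\ref{plateau}), with a stabilized volume, while the observed scales exit. The closed form of the spectrum needs in addition well separated falls, a small shift of the volume and large $\ln\cV$. The larger tilt is a property of a range of initial conditions, in which the $x_i$ at horizon exit are within about an order of magnitude of one another. If a single modulus is left by then, Eq.~(\ref{roul}) applies. We have not treated a cycle on which the loop and instanton forces are comparable. Nor have we built a global orientifold with the required instantons and small loop corrections.

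Finally, the first fall leaves a step in the spectrum near $k_*e^{x_1}$, and possibly a resonant peak of the kind found in Ref.~\cite{km}. These lie far beyond the CMB range in our examples. Their size, and a likelihood analysis of Eq.~(\ref{spectrum}), remain to be worked out.

\begin{thebibliography}{99}
\bibitem{act} T.~Louis et al. (ACT), arXiv:2503.14452; E.~Calabrese et al. (ACT), arXiv:2503.14454.
\bibitem{cheslog} Z.~Cheslog et al., \emph{Current and future constraints on the primordial power spectrum}, arXiv:2609.35964.
\bibitem{gkp} S.~B.~Giddings, S.~Kachru and J.~Polchinski, hep-th/0105097.
\bibitem{lvs} V.~Balasubramanian, P.~Berglund, J.~P.~Conlon and F.~Quevedo, hep-th/0502058.
\bibitem{cq} J.~P.~Conlon and F.~Quevedo, \emph{K\"ahler moduli inflation}, hep-th/0509012.
\bibitem{ln} S.~Lee and S.~Nam, \emph{K\"ahler moduli inflation and WMAP7}, arXiv:1006.2876.
\bibitem{cdmq} M.~Cicoli, K.~Dutta, A.~Maharana and F.~Quevedo, arXiv:1604.08512.
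\bibitem{roulette} J.~R.~Bond, L.~Kofman, S.~Prokushkin and P.~M.~Vaudrevange, \emph{Roulette inflation with K\"ahler moduli and their axions}, hep-th/0612197.
\bibitem{vc} A.~C.~Vincent and J.~M.~Cline, \emph{Curvature spectra and nongaussianities in the roulette inflation model}, arXiv:0809.2982.
\bibitem{yangma} H.-X.~Yang and H.-L.~Ma, arXiv:0804.3653.
\bibitem{revisited} J.~J.~Blanco-Pillado, D.~Buck, E.~J.~Copeland, M.~Gomez-Reino and N.~J.~Nunes, \emph{K\"ahler moduli inflation revisited}, arXiv:0906.3711.
\bibitem{br} P.~Berglund and G.~Ren, \emph{Multi-field inflation from string theory}, arXiv:0912.1397.
\bibitem{km} M.~Kawasaki and K.~Miyamoto, \emph{K\"ahler moduli double inflation}, arXiv:1010.3095.
\bibitem{loop} S.~Bansal, L.~Brunelli, M.~Cicoli, A.~Hebecker and R.~Kuespert, \emph{Loop blow-up inflation}, arXiv:2403.04831; for an overview see S.~Bansal, arXiv:2604.07288.
\bibitem{star} A.~A.~Starobinsky, JETP Lett. {\bf 42} (1985) 152.
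\bibitem{mmt} K.~Maeda, S.~Mizuno and R.~Tozuka, \emph{$\alpha$-attractor-type double inflation}, arXiv:1810.06914.
\bibitem{kl} R.~Kallosh and A.~Linde, \emph{Hybrid cosmological attractors}, arXiv:2204.02425.
\bibitem{ss} M.~Sasaki and E.~D.~Stewart, astro-ph/9507001.
\bibitem{lr} D.~H.~Lyth and A.~Riotto, hep-ph/9807278.
\bibitem{preheat} N.~Barnaby, J.~R.~Bond, Z.~Huang and L.~Kofman, arXiv:0909.0503.
\bibitem{lrod} D.~H.~Lyth and Y.~Rodr\'iguez, astro-ph/0504045.
\end{thebibliography}

\end{document}
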